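\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\M{\overline{\mathcal{M}}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{propA}{Proposition A}

\begin{document}
\title{Linear growth of $T$-numbers of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for fixed $g\geq 1$, the least degree of an effective tautological zero-cycle through a very general point of $\M_{g,n}$ grows linearly in $n$. This answers a question of Pandharipande and Schmitt.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\M_{g,n}$ be the moduli space of stable $n$-pointed complex curves of genus $g$, and let $A_0(\M_{g,n})$ be the rational Chow group of zero-cycles on its coarse space.
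This group can have infinite rank, while its tautological subgroup always has rank one \cite{GV}.
Following Pandharipande and Schmitt \cite{PS}, let $T(g,n)$ be the least $T$ such that for every point $Q_1\in\M_{g,n}$ there are points $Q_2,\cdots,Q_T$ for which
\[[Q_1]+[Q_2]+\cdots+[Q_T]\]
is tautological.

Pandharipande and Schmitt proved that $T(g,n)$ grows at most linearly in $n$.
They asked for better asymptotics, and in particular whether $T(g,n)$ could be bounded for fixed $g$.
As far as we know, the only lower bound so far is $T(g,n)\geq 2$, in the cases where $A_0(\M_{g,n})\neq\mathbb{Q}$.
The closest results are for other varieties.
Alzati and Pirola \cite{AP} bound the degree of irrationality using long products of holomorphic forms, and Voisin \cite{Voisin} shows that a rational equivalence orbit of effective zero-cycles of degree $k$ on an abelian variety has dimension at most $k-1$.
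These arguments do not apply directly here: $\M_{g,n}$ has no holomorphic $1$-forms, and any two of the forms at our disposal multiply to zero.

\begin{thm}
Fix $g\geq1$. There are constants $a_g>0$ and $b_g$ such that, for all $n\geq1$,
\[a_g\, n\leq T(g,n)\leq gn+b_g.\]
If $g\geq3$, then moreover
\[\liminf_{n\to\infty}\frac{T(g,n)}{n}\geq\left\lfloor\frac{g-1}2\right\rfloor.\]
\end{thm}

The upper bound is a variant of the one in \cite{PS}, and the lower bounds are the new content.
For large $g$ the two slopes differ by a factor of about $2$.
We do not determine the exact slope.

The proof uses the following objects and known results.
\begin{enumerate}
\item
Let $\B=\M_g$ if $g\geq2$ and $\B=\M_{1,1}$ if $g=1$, and let $d=\dim\B$.
Let $\E$ be the Hodge bundle and $\lambda=\det\E$.
For a finite set $I$, let $\C^I$ be the $I$-fold fiber power of the universal smooth curve, and put
\[W_I=H^0(\B,\E^{\otimes I}).\]
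An element of $W_I$ is a differential in each variable, so it can be evaluated at points of $\C^I$.
\item
The projection formula for the forgetful maps identifies $H^0(\B,K_\B\otimes\E^{\otimes I})$ with the holomorphic forms of top degree on the moduli stack obtained from $\B$ by adding markings $I$.
We pull these forms back to spaces with more markings.
Over the locus of smooth curves in $\B$ they come from $\C^I$.
\item
By the Baily--Borel and Torelli theorems, there is an even $k$ such that $\lambda^k$ defines a morphism from $\B$ to a projective space $\P$ that separates non-isomorphic smooth curves.
Put $e=gk$.
Through the inclusion $\lambda\subset\E^{\otimes g}$, a linear form on $\P$ gives an element of $W_I$ whenever $|I|=e$.
At general points of a curve $C$, this element vanishes only if the linear form vanishes at $C$.
\item
If $\pi:X\to X'$ is a surjection of projective varieties, $X$ is smooth and $A$ is very ample on $X'$, then $\pi_*\omega_X\otimes A^{\dim X'+1}$ is globally generated \cite{Kollar}.
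Take for $X$ a resolution of the coarse space of the stack in (2), and for $X'$ the image of $\B$ in $\P$.
We find that
\[K_\B\otimes\E^{\otimes I}\otimes\lambda^{k(d+1)}\]
is generated by global sections at a very general point.
Here $I$ is arbitrary if $g\geq3$, and $|I|$ is even if $g\leq 2$.
\item
Let $\varphi_j:Y\to X$ be finitely many morphisms from a smooth variety to a smooth projective variety.
If $\sum_j[\varphi_j(y)]\in A_0(X)$ is independent of $y$, then $\sum_j\varphi_j^*\alpha=0$ for every holomorphic form $\alpha$ of positive degree.
Also, the $T$-tuples of points of a projective variety with a given sum in $A_0$ form a countable union of closed subsets \cite{Mumford,Roitman}.
\item
Suppose that any $s$ members of a finite family of subspaces span at least $s$ dimensions, for every $s$.
Then one can choose linearly independent vectors, one from each member \cite{Rado}.
We also use Hall's marriage theorem.
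\end{enumerate}

Section 1 contains the proof of Theorem 1.
Section 2 works out the constants in genus one.
In Section 3 we answer the parallel question of \cite{PS} for Hilbert schemes of $K3$ surfaces (Theorem 2).
The appendix proves a rank estimate, which is needed only for the last assertion of Theorem 1.

\section{Proof of Theorem 1}

In the proof of the lower bounds, $n\geq2$ denotes the number of markings added to $\B$.
For $g=1$ this shifts $n$ by one.
Write $[n]=\{1,\cdots,n\}$, and let $T$ be the $T$-number.

The coarse moduli space is a quotient $Z/G$, where $G$ is finite and $Z$ is a smooth projective variety mapping to the stack \cite{BP}.
By (5), there are a smooth irreducible variety $Y$ and maps $\varphi_1,\cdots,\varphi_T$ from $Y$ to the stack, factoring through $Z$, such that $\varphi_1$ is \'etale and $\sum_j[\varphi_j(y)]$ is constant.
A holomorphic form $\alpha$ on the stack pulls back to a $G$-invariant form on $Z$.
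Applying (5) to all $G$-translates of the lifts, we get
\[\sum_{j=1}^T\varphi_j^*\alpha=0\qquad(\deg\alpha>0).\tag{1.1}\]

Let $\pi_j:Y\to\B$ be induced by $\varphi_j$.
If $\pi_j$ is not dominant, then $\varphi_j^*$ annihilates the forms in (2), and we ignore $j$.
After shrinking $Y$, the other $\pi_j$ parametrize smooth curves.
Call such a $j$ \emph{inner} if $\pi_j$ and $\pi_1$ agree as maps to the coarse space, and \emph{outer} otherwise.
Let $J$ be the set of inner indices, and let $T'$ be the number of outer ones.
After a generically finite base change, we identify the families of curves for all $j\in J$.
Their markings become sections $x_{j,i}$ of a single family.
Put $x_i=x_{1,i}$ and
\[D_j=\{i\in[n]: x_{j,i}\neq x_i\}.\]

Fix a very general $y\in Y$.
Let $C$ be the curve $\pi_1(y)$, and let $V$ be the kernel of $d\pi_1$ at $y$.
In local coordinates on $C$, the differentials $dx_1,\cdots,dx_n$ form a basis of $V^*$.
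Let $H=\bigoplus_{i=1}^nH_i$, where each $H_i$ is a copy of $H^0(C,K_C)$.
For $j\in J$, pulling $H_i$ back along $x_{j,i}$ defines an algebra homomorphism
\[\varphi_j^*:\textstyle\bigwedge H\to\bigwedge V^*.\]
It has rank at most one on each $H_i$, and it agrees with $\varphi_1^*$ on $H_i$ if $i\notin D_j$.

We call an integer $r\geq1$ \emph{admissible} if for every $R\subset[n]$ with $|R|=r$ there is $F_R\in\bigotimes_{i\in R}H_i\subset\bigwedge H$ such that
\[\varphi_1^*F_R\neq0\qquad\text{and}\qquad\sum_{j\in J}\varphi_j^*(F_R\wedge\xi)=0\tag{1.2}\]
for all $\xi\in\bigwedge H$.
If $g\leq2$, we require $r$ to be even and ask for (1.2) only when $\xi$ has even degree.

\begin{prop}
\begin{enumerate}
\item[(a)] The integer $e(T'+d+1)$ is admissible.
\item[(b)] If $g\geq3$ and $\eta>0$, then some $r\leq\eta T+a$ is admissible, where $a$ depends only on $g$ and $\eta$.
\end{enumerate}
\end{prop}

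\begin{proof}
Write $R=R'\sqcup R''$ with $|R''|=e(d+1)$.
We claim that it suffices to find $f\in W_{R'}$, nonzero at $\varphi_1(y)$, such that for each outer $j$, either $f$ vanishes at $\varphi_j(y)$, or the map $Y\to\C^{R'}$ induced by $\varphi_j$ is not dominant.

Let $F_R$ be the product of the value of $f$ at $C$ and a generator of $\lambda^{k(d+1)}|_C$ placed on $R''$.
Then $\varphi_1^*F_R\neq0$.
It is enough to check (1.2) for $\xi\in\bigotimes_{i\in I}H_i$ with $I\cap R=\emptyset$, since a repeated index makes every term zero.
Let $\beta$ generate $K_\B|_C$.
By (4), there is a section $h$ of $K_\B\otimes\E^{\otimes I}\otimes\lambda^{k(d+1)}$ such that $\alpha=fh$ takes the value $\beta\otimes F_R\otimes\xi$ at $C$.
The form $\alpha$ has top degree on $\C^{R\cup I}$, so the outer terms of (1.1) vanish at $y$.
Each inner term is the product of $\pi_1^*\beta$ with a form whose restriction to $V$ is $\varphi_j^*(F_R\wedge\xi)$.
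This proves the claim.

For (a), take for $f$ a product of $T'$ linear forms, each vanishing at one outer curve $\pi_j(y)$ and not at $C$.

For (b), choose an integer $K\geq2/\eta$, and take $N,M$ from Proposition A in the appendix.
Let $R'$ consist of $\lceil T/(KN)\rceil$ blocks of size $N+e$, together with $eM$ further indices.
Since $e\leq N$, we have $|R|\leq\eta T+a$.

We treat the blocks in turn, keeping a list of the outer indices that remain to be handled.
Given a block $I$, first remove from the list those $j$ that are not dominant over $\C^I$.
The others give generic points of $\C^I$, in the sense of the appendix.
Let $f_0\in W_I$ be a product of linear forms that do not vanish at $C$.
If the listed points lie over fewer than $M$ curves, put $f_I=f_0$.
Otherwise, $KN$ of them impose independent conditions on $W_N$, placed on $N$ indices of $I$.
On the other $e$ indices, place a linear form $s$ vanishing at $C$ and at no outer curve.
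For a suitable $w\in W_N$, the section $f_I=f_0-sw$ vanishes at those $KN$ points, and we remove them from the list.
In both cases $f_I$ is nonzero at $\varphi_1(y)$.

After the last block, fewer than $M$ curves remain.
We handle them as in (a), using $M$ linear forms, and let $f$ be the product of all the sections chosen.
\end{proof}

The next proposition bounds $n$ in terms of $|J|$ and $r$.

\begin{prop}
Let $r$ be admissible.
\begin{enumerate}
\item[(a)] We have $n\leq2|J|+r-2$.
\item[(b)] Let $g\geq3$, $c=\lfloor(g-1)/2\rfloor$ and $0<\kappa_0<c$.
If $|J|\leq\kappa_0n$, then $n\leq a'r$, where $a'$ depends only on $g$ and $\kappa_0$.
\end{enumerate}
\end{prop}

Both parts rest on a lemma in linear algebra.

\begin{lemma}
Let $p_1,p_2,\cdots:E\to U$ be finitely many linear maps of finite-dimensional complex vector spaces, extended to the exterior algebras.
Suppose that $p_j\neq p_1$ for at most $q$ indices $j$.
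Then there is a subspace $Q\subset U$ with $\dim Q\leq q$ and the following property.
If $F\in\bigwedge E$ satisfies $\sum_jp_j(F\wedge\xi)=0$ for all $\xi\in\bigwedge E$, then $p_1F$ lies in the ideal generated by $Q$.
\end{lemma}

\begin{proof}
Let $J'=\{j:p_j\neq p_1\}$.
For $S\subset J'$ put $Q_S=\sum_{j\in S}\operatorname{Im}(p_1-p_j)$, and choose $S$ maximizing $|S|-\dim Q_S$.
Then $\dim Q_S\leq|S|$, and $\dim(Q_{S\cup S'}/Q_S)\geq|S'|$ for every $S'\subset J'\setminus S$.
By (6), there are $\theta_l\in E$, for $l\in J'\setminus S$, such that the vectors $v_l=(p_1-p_l)\theta_l$ are independent modulo $Q_S$.
Let $Q$ be spanned by $Q_S$ and the $v_l$.

Expanding the product and using the hypothesis on $F$, we find
\[\sum_jp_jF\wedge\bigwedge_{l\in J'\setminus S}(p_j\theta_l-p_l\theta_l)=0.\]
The terms with $j\in J'\setminus S$ vanish.
Modulo $Q_S$, all the other terms are equal to $p_1F\wedge\bigwedge_lv_l$.
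So this product is zero in $\bigwedge(U/Q_S)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition 1.2]
(a) If $g\geq3$, apply the lemma to the maps $\varphi_j^*:H\to V^*$ with $j\in J$.
If $g\leq2$, apply it to these maps together with their negatives, so that the relation in (1.2) also holds for odd $\xi$.
In both cases $\dim Q\leq2|J|-1$.
If $n\geq\dim Q+r$, we can choose $R$ so that the $dx_i$ with $i\in R$ are independent modulo $Q$.
As $\varphi_1^*F_R$ is a nonzero multiple of their product, this contradicts the lemma.

(b) The curve $C$ has gonality $c+2$.
So for any $c$ points different from $x_i$, some holomorphic differential vanishes at them and not at $x_i$.
Say that $J'\subset J$ can be \emph{assigned} to $I\subset[n]$ if each $j\in J'$ can be sent to an element of $D_j\cap I$, with at most $c$ sent to any one element.
In that case there is $\xi\in\bigotimes_{i\in I}H_i$ with
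\[\varphi_1^*\xi\neq0,\qquad\varphi_j^*\xi=0\quad(j\in J').\tag{1.3}\]
By Hall's theorem, an assignment exists if every $J''\subset J'$ satisfies $|J''|\leq c\,|I\cap\bigcup_{j\in J''}D_j|$.

Fix $\kappa$ with $\kappa_0<\kappa<c$, and put $\epsilon=(\kappa-\kappa_0)/(2\kappa)$.
We may assume $r\leq\epsilon n/2$.
For $A\subset[n]$ define
\[\mu(A)=\#\{j\in J:D_j\subset A\},\qquad u(A)=\mu(A)-\kappa|A|.\]
Note that $u(A\cup A')+u(A\cap A')\geq u(A)+u(A')$.

Let $A_0$ maximize $u$.
Given $A_{t-1}$, pick $i_t\notin A_{t-1}$, and let $A_t$ maximize $u$ among the sets containing $A_{t-1}\cup\{i_t\}$.
Then $u(A_t)\geq-\kappa t$, whereas $u(A)<-\kappa\epsilon n$ whenever $|A|>(1-\epsilon)n$.
So the construction continues up to $t=L=\lfloor\epsilon n\rfloor$, and $|A_t|\leq(1-\epsilon)n$ throughout.
By maximality,
\[\mu(A)-\mu(A_t)\leq\kappa|A\setminus A_t|\qquad\text{for }A\supset A_t.\tag{1.4}\]
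Moreover, $A_t$ maximizes $u$ among all $A\supset A_0\cup\{i_1,\cdots,i_t\}$.
Indeed, $u(A\cap A_{t-1})\leq u(A_{t-1})$ by induction, and hence $u(A)\leq u(A\cup A_{t-1})\leq u(A_t)$.

\emph{Step 1: $\mu(A_t)>\mu(A_{t-1})$ for only $O(r)$ values of $t$.}
Take such a $t$, and put $S=A_t\setminus A_{t-1}$ and $I=[n]\setminus A_t$.
Divide the $j$ for which $D_j$ meets $S$ into the set $J_1$ of those with $D_j\subset A_t$, and the rest $J_2$.
The set $J_1$ is nonempty, and by (1.4) for $A_{t-1}$ it can be assigned to $S$.

Put $s=cr/(c-\kappa)$, and call $j\in J_2$ \emph{short} if $|D_j\cap I|<s$.
Suppose that at most $\epsilon n/2$ indices are short.
By (1.4) they can be assigned to $I$, and the assignment leaves a set $R\subset I$ of size $r$ unused.
Then all of $J_2$ can be assigned to $I\setminus R$.
Indeed, Hall's condition holds for sets of short indices.
For any other $J''\subset J_2$, the number $z=|I\cap\bigcup_{j\in J''}D_j|$ is at least $s$, so (1.4) gives $|J''|\leq\kappa z\leq c(z-r)$.

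Choose $\zeta$ for $(J_1,S)$ and $\xi$ for $(J_2,I\setminus R)$ as in (1.3).
By (1.2),
\[\sum_{j\in J}\varphi_j^*(F_R\wedge\xi)\wedge(\varphi_1^*\zeta-\varphi_j^*\zeta)=0.\]
A term vanishes if $D_j$ misses $S$, or if $j\in J_2$.
Each $j\in J_1$ contributes $\varphi_1^*(F_R\wedge\xi\wedge\zeta)\neq0$.
This is a contradiction, so more than $\epsilon n/2$ indices are short at time $t$.

Each time a given $j$ is short, $|D_j\setminus A_t|$ has just decreased, and lies strictly between $0$ and $s$.
So this happens at most $s$ times.
Since $|J|\leq cn$, the number of $t$ with $\mu(A_t)>\mu(A_{t-1})$ is at most $\Delta=2cs/\epsilon$.

\emph{Step 2: $L=O(r)$.}
The sequence $u(A_t)$ never increases, and it drops by $\kappa$ at each step where $\mu$ is unchanged.
Thus $u(A_L)\leq u(A_0)-\kappa(L-\Delta)$.
Put $P=\{i_1,\cdots,i_L\}$, and let $A$ maximize $\mu(A)-c|A|$ among the sets containing $A_0\cup P$.
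Write $z=|A|-|A_0|-L$ and $q=\mu(A)-\mu(A_0)$.
Comparing $A$ with $A_0\cup P$ gives $q\geq cz$, while $u(A)\leq u(A_L)$ gives $q\leq\kappa(z+\Delta)$.
Therefore
\[q\leq\frac{c\kappa\Delta}{c-\kappa}.\]

By the maximality of $A$, the indices $j$ with $D_j\not\subset A$ can be assigned to $[n]\setminus A$.
Take $\xi$ as in (1.3).
For all the remaining $j$, the form $\varphi_j^*\xi$ is the same nonzero multiple of $\bigwedge_{i\notin A}dx_i$.
Hence by (1.2) the induced maps
\[p_j:\bigoplus_{i\in P}H_i\to V^*/\langle dx_i:i\notin A\rangle\qquad(D_j\subset A)\]
satisfy the hypothesis of Lemma 1.1 with $F=F_R$, for every $R\subset P$ of size $r$.
We have $p_j=p_1$ if $D_j\subset A_0$, so at most $q$ of the maps differ from $p_1$.
As in (a), it follows that $L<q+r$.
Since $L=\lfloor\epsilon n\rfloor$ and $q=O(r)$, this proves (b).
\end{proof}

We now deduce the lower bounds of Theorem 1.
Parts (a) of the two propositions give
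\[n\leq2|J|+e(T'+d+1)\leq e(T+d+1).\]
Together with $T\geq1$, this yields $a_g$.
Next let $g\geq3$, and suppose that $T\leq\kappa_0n$ for infinitely many $n$, where $\kappa_0<c$.
Parts (b) give $n\leq a'(\eta cn+a)$ for these $n$, which is impossible if $\eta<1/(a'c)$.

For the upper bound, let $n$ again be the total number of markings.
Take a general point $(C,x_1,\cdots,x_n)$, and put $Q^{(i)}=(C,x_1,\cdots,x_i)$.
Let $\sigma_i:\M_{g,i-1}\to\M_{g,i}$ be the section along which the last marking collides with the first.
It is a gluing map, so it preserves tautological classes.
By Riemann--Roch, the divisor $(m+g)x_1-mx_i$ on $C$ is equivalent to an effective divisor.
The curve $C$ is the fiber of the forgetful map over $Q^{(i-1)}$, so
\[m[Q^{(i)}]+(\text{effective cycle of degree }g)=(m+g)\,\sigma_{i*}[Q^{(i-1)}].\]
Using this for $i=n,\cdots,2$, we add $g(n-1)$ points to $[Q^{(n)}]$ and reach the push-forward of a multiple of $[Q^{(1)}]$.

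A general point of $\M_{g,1}$ is joined to a fixed tautological point by a curve of some fixed geometric genus $\gamma$.
For instance, one can take complete intersections on a resolution.
By Riemann--Roch on that curve, adding $\gamma$ more points makes our cycle tautological.
By (5), the points that lie in an effective tautological cycle of a given degree form a countable union of closed subsets.
So the conclusion extends from general points to all points, and
\[T(g,n)\leq g(n-1)+\gamma+1.\tag{1.5}\]
This completes the proof of Theorem 1.

\section{Example: $T(1,n)$}

In genus one the argument gives
\[\frac{n-3}{12}\leq T(1,n)\leq n.\]
The upper bound is (1.5) with $\gamma=0$.

For the lower bound, recall that the sections of $K_\B\otimes\E^{\otimes I}$ are the cusp forms $f$ of weight $|I|+2$.
The corresponding holomorphic form is $f(\tau)\,d\tau\wedge\bigwedge_{i\in I}dz_i$.
Let $c_1,\cdots,c_{T'}$ be the $j$-invariants of the outer curves at $y$, let $\Delta$ now be the discriminant, and take
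\[f=E_4^aE_6^b\,\Delta\prod_{l=1}^{T'}(E_4^3-c_l\Delta).\]
This form vanishes at the outer curves and not at $C$.
Its weight can be any even integer that is at least $12T'+16$.
As in the proof of Proposition 1.1, it follows that $r=12T'+14$ is admissible.
There are $n-1$ markings besides the origin, so Proposition 1.2(a) gives
\[n-1\leq2|J|+12T'+12\leq12T+2.\]
In particular, $T(1,n)\geq3$ for $n\geq28$.

\section{$T$-numbers of Hilbert schemes of $K3$ surfaces}

Let $S$ be a projective $K3$ surface, with Beauville--Voisin class $c_S$ \cite{BV}.
The subschemes supported at points of class $c_S$ define a distinguished class $o\in A_0(S^{[n]})$.
Define $T(S^{[n]})$ as before, with the multiples of $o$ in place of tautological classes.
The bound $T(S^{[n]})\leq n+1$ is announced in \cite{PS}, where it is asked whether equality holds.

\begin{thm}
For all $n\geq1$, we have $T(S^{[n]})=n+1$.
\end{thm}

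Here the forms have nonzero products, so the method of \cite{AP} suffices.

\begin{proof}
Put $T=T(S^{[n]})$.
By (5), there are maps $\varphi_1,\cdots,\varphi_T:Y\to S^{[n]}$ with constant sum and with $\varphi_1$ dominant.
Let $\sigma$ be the symplectic form, and put $s_j=\varphi_j^*\sigma$.
The $s_j$ commute, and $\sum_js_j^l=0$ for all $l\geq1$ by (5).
By Newton's identities their elementary symmetric functions vanish, so $s_1^T=0$.
Since $s_1^n\neq0$, we get $T\geq n+1$.

For completeness we prove the upper bound.
Let $(x_1,\cdots,x_n)\in S^n$.
Each $x_i$ lies on a curve of geometric genus at most one that contains a point $z_i$ of class $c_S$; see the introduction of \cite{PS}.
On that curve, choose $y_i$ with $i[x_i]+[y_i]=(i+1)[z_i]$.
Summing over $i$ gives
\[[x_1,\cdots,x_n]+\sum_{i=1}^n[z_1,\cdots,z_{i-1},y_i,x_{i+1},\cdots,x_n]=(n+1)[z_1,\cdots,z_n]\]
in $A_0(S^n)$.
Now push forward to the symmetric power $S^{(n)}$, and use the isomorphism $A_0(S^{[n]})\to A_0(S^{(n)})$ \cite{dCM}.
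\end{proof}

\section*{Appendix: A rank estimate for $W_N$}

Throughout the appendix $g\geq3$.
We call a point of $\C^N$ \emph{generic} if it lies on no proper subvariety defined over $\overline{\mathbb{Q}}$.
We restrict $\C^N$ to a dense open subset of $\B$, defined over $\overline{\mathbb{Q}}$, which embeds in $\P$ and consists of smooth curves without automorphisms.

\begin{propA}
For every integer $K\geq1$, there are a positive multiple $N$ of $e$ and an integer $M$ with the following property.
Any $M$ generic points of $\C^N$ lying over distinct curves impose at least $KN$ independent conditions on $W_N$.
\end{propA}

We need to know that a multisection through a generic point of a high fiber power has large degree.

\begin{lemmaA}
Let $X\to B$ be a non-isotrivial, generically smooth family of stable curves of genus $g$ over a smooth projective curve.
Suppose that it is defined over an algebraically closed field $\Bbbk\subset\mathbb{C}$, and let $C$ be a smooth fiber over a $\Bbbk$-point.
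Let $\Gamma$ be an irreducible curve in the fiber power $X^v$, of degree $\delta\geq1$ over $B$, passing through a point of $C^v$ that is generic over $\Bbbk$.
Then $v$ is bounded in terms of $\delta$.
\end{lemmaA}

\begin{proof}
Put $\omega=\omega_{X/B}$.
Let $h_i$ be the degree on $\Gamma$ of the pullback of $\omega$ from the $i$th factor.
It is positive because $\omega$ is ample \cite{Arakelov}.
Order the factors so that $h_1\leq\cdots\leq h_v$.
Let $\Gamma_t$ be the normalization of the projection of $\Gamma$ to the first $t$ factors, with $\Gamma_0=B$.
Let $\rho_t$ be the degree of the ramification divisor of $\Gamma_t\to B$, multiplied by $\deg(\Gamma/\Gamma_t)$.

Spreading out over $\Bbbk$ makes $\Gamma_t$ the general member of a family of curves mapping to $X^t$.
The closure of the locus they sweep out is irreducible, contains the divisor $C^t$ and dominates $B$.
So they cover $X^t$.
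On a resolution of $X^t$, the normal sheaf of $\Gamma_t$ is therefore generically generated by global sections, and the canonical class has degree at most $2g(\Gamma_t)-2$ on $\Gamma_t$.
Since $X^t$ has canonical singularities \cite[Section 3]{CHM}, we obtain
\[h_1+\cdots+h_t\leq\rho_t.\tag{A.1}\]

Let $D$ be the $i$th projection of $\Gamma$, viewed on the minimal resolution of $X$, and let $\delta_i$ be its degree over $B$.
The class $(2g-2)D-\delta_i\omega$ has degree zero on a fiber, so the Hodge index theorem gives $D^2\leq\delta\,\omega\cdot D$.
By adjunction, the ramification divisor of the normalization of $D$ over $B$ has degree at most $(1+\delta)\,\omega\cdot D$.

Let $G$ be the set of $i$ with $\deg(\Gamma_i/\Gamma_{i-1})>1$, so that $|G|\leq\log_2\delta$.
The projections with $i\in G$ and $i\leq t$ generate the function field of $\Gamma_t$.
A ramification index in a compositum is the least common multiple of the indices in the factors.
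So the ramification divisor is at most the sum of the pullbacks of those of the factors, and
\[\rho_t\leq(1+\delta)\sum_{i\in G,\ i\leq t}h_i.\tag{A.2}\]
If $l$ consecutive indices ending at $t$ avoid $G$, then (A.1), (A.2) and the ordering give $l\leq(1+\delta)\log_2\delta$.
This bounds $v$.
\end{proof}

\begin{proof}[Proof of Proposition A]
Put $K'=2eK$, and choose $v$ larger than the bound of Lemma A for all $\delta<K'$.
Let $p\geq K'(v+1)$ be a multiple of $e$.
Choose $a$ such that $\E^{\otimes p}\otimes\lambda^{ka}$ is generated by global sections at the generic point.
We take $N=p+ea+el$, with $l$ sufficiently large.

The common zero loci in $\C^N$ of subspaces of $W_N$ form a bounded family.
Choose $M$ so that each of them has fewer than $M$ irreducible components.
Suppose that $M$ points as in the proposition impose fewer than $KN$ conditions.
Consider the zero locus of all sections vanishing at them.
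One of its components contains two of the points, and hence an irreducible curve $\Gamma$ through both.
The restriction of $W_N$ to $\Gamma$ has rank less than $KN\leq K'l$.
The curve $\Gamma$ contains a generic point $(C,x_1,\cdots,x_N)$, and its image in $\P$ is dense in a curve $B$.

For each $i$, let $V_i\subset\mathbb{C}(\Gamma)$ be the $\mathbb{C}(B)$-vector space of the ratios $\theta(x_i)/\theta_0(x_i)$.
Here $\theta$ runs over the rational sections of $\E|_B$, and $\theta_0$ is a fixed one with $\theta_0(x_i)\neq0$.
Thus $1\in V_i$.
Fix any $p$ indices, and let $\rho$ be the dimension over $\mathbb{C}(B)$ of the product of their spaces $V_i$.
The space $W_N$ contains the products of sections of $\E^{\otimes p}\otimes\lambda^{ka}$ with forms of degree $l$ on $\P$.
Hence
\[\rho\cdot h_B(l)<K'l,\]
where $h_B$ is the Hilbert function of $B$.
Cutting with a general hyperplane gives $h_B(l)\geq\sum_{t=0}^l\min(t+1,\deg B)$.
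For $l\geq4K'$, we conclude that
\[\rho<K',\qquad\deg B\leq2K'.\]

Curves of degree at most $2K'$ in $\P$ form a bounded family.
So $B$ and $C$ are defined over an algebraically closed field $\Bbbk$ whose transcendence degree is bounded independently of $l$.
For large $l$, some $p$ of the points $x_i$, say $x_1,\cdots,x_p$, are therefore algebraically independent over $\Bbbk$.

We finish with a stabilizer argument, as in the linear version of Kneser's theorem \cite{HLX}.
The increasing chain $\mathbb{C}(B)\subset V_1\subset V_1V_2\subset\cdots\subset V_1\cdots V_p$ has fewer than $K'$ strict inclusions.
So one of its members $U$ satisfies $V_iU=U$ for $v$ consecutive indices $i$.
These $V_i$ lie in the field $\{z:zU\subset U\}$.
This field is contained in $U$, so it has degree less than $K'$ over $\mathbb{C}(B)$.
Since the canonical map is an embedding, $V_i$ generates the field of definition of $x_i$ over $\mathbb{C}(B)$.
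Hence the projection of $\Gamma$ to these $v$ factors has degree less than $K'$ over $B$.
After stable reduction over a finite cover of $B$ defined over $\Bbbk$, this contradicts the choice of $v$.
\end{proof}

\end{document}
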